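\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Principal eigenvalues and maximum principle for singular or degenerate
fully nonlinear operators in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper deals with positive eigenfunctions and the maximum principle for
$$G_\lambda[u]=F(x,\nabla u,D^2u)+h(x)\cdot\nabla u|\nabla u|^\alpha+(V(x)+\lambda)|u|^\alpha u,
\qquad\alpha>-1,$$
where $F$ is fully nonlinear and has the homogeneity of the $p$-Laplacian. The
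domain $\Omega\subset\R^N$ is only assumed to be bounded.

Let us first recall the linear theory of Berestycki, Nirenberg and Varadhan
\cite{BNV}. In every bounded domain there is one principal eigenvalue, and the
maximum principle holds exactly below it. The eigenfunction satisfies the boundary
condition in the form $0<\phi\le Cu_o$, where $u_o$ is the limit of the solutions
with right hand side $-1$ in smooth subdomains.

For $G_\lambda$, Birindelli and Demengel treated smooth domains in \cite{BD1}, and
domains with a uniform exterior cone condition in \cite{BD2}. There they consider
three numbers:
\begin{align*}
\bar\lambda&=\sup\{\lambda:\ G_\lambda[v]\le0\text{ in $\Omega$ for some }v>0\},\\
\tilde\lambda&=\sup\{\lambda:\ G_\lambda[v]\le0\text{ in $\Omega$ for some $v$ with }\inf v>0\},\\
\lambda_e&=\sup\{\bar\lambda(\Omega'):\ \Omega\Subset\Omega',\ \Omega'\text{ smooth and bounded}\}.
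\end{align*}
Their main theorem \cite[Theorem 4.1]{BD2} gives, under the cone condition, a
positive eigenfunction for $\bar\lambda$. They also show that
$\lambda_e=\tilde\lambda$. They ask whether this number equals $\bar\lambda$, that
is, whether the maximum principle holds for all $\lambda<\bar\lambda$.

Since then, Alexandrov--Bakelman--Pucci and Harnack inequalities have been proved
for these operators \cite{DFQ1,DFQ2,Im,IS2}. Harnack's inequality was used to
construct solutions in \cite{DFQ2,BD3}, for $\alpha\le0$ or $N=2$. Berestycki,
Capuzzo Dolcetta, Porretta and Rossi \cite{BCPR} characterized the maximum principle
through $\lambda_e$ for very general degenerate operators, and proved that
$\lambda_e=\tilde\lambda$ when there are barriers. They also gave an example with
$\tilde\lambda<\bar\lambda$, but it is a first order operator, far from the present
class.

We prove the following.

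\medskip
\noindent 1. \emph{The cone condition can be removed} (Theorem \ref{exist}). For
every operator of \cite{BD2} and every bounded domain, each
$\lambda\in[\tilde\lambda,\bar\lambda]$ has an eigenfunction with $0<\phi\le Cu_o$.
If the exterior of $\Omega$ has positive upper density at each boundary point, then
$[\tilde\lambda,\bar\lambda]$ is exactly the set of Dirichlet eigenvalues with a
positive eigenfunction.

\medskip
\noindent 2. \emph{For $F=|\nabla u|^\alpha F_0(x,D^2u)$ the question of \cite{BD2}
has a positive answer} (Theorem \ref{equal}). If $\alpha\le0$, then
$\tilde\lambda=\bar\lambda$ in every bounded domain. If $\alpha>0$, this holds under
a uniform exterior density condition, which is weaker than the cone condition.

\medskip
\noindent 3. \emph{The full analogue of the linear theory is false} (Theorem
\ref{counter}). For $|\nabla u|^\alpha\Delta u$ with $\alpha>0$ and $N\ge2$, there is
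a bounded domain where the maximum principle fails below $\bar\lambda$. If $N\ge3$,
a whole interval of values $\lambda$ have positive eigenfunctions that are continuous
on $\overline\Omega$ and vanish on $\partial\Omega$. The same happens for the
normalized $p$-Laplacian with $1<p<2$, and, for each $\alpha>-1$ and $N\ge2$, for some
operator of the class.

\medskip
In particular, for $N\ge2$, the operator $|\nabla u|^\alpha\Delta u$ satisfies the
maximum principle below $\bar\lambda$ in all bounded domains \emph{if and only if}
$\alpha\le0$. We do not decide whether the cone condition implies
$\tilde\lambda=\bar\lambda$ when $F$ also depends on the direction of the gradient.

\section{Assumptions on $F$ and known results}

The hypotheses are those of \cite{BD1,BD2}. So that $\lambda_e$ makes sense, the data
are given for $x$ in a ball containing $\overline\Omega$. The function $F(x,q,X)$ is
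continuous for $q\ne0$ and $X$ symmetric, and $h,V$ are continuous and bounded.

\begin{itemize}
\item[(H1)] $F(x,tq,\mu X)=|t|^\alpha\mu F(x,q,X)$ for $t\neq0$, $\mu\ge0$.
\item[(H2)] $a|q|^\alpha\tr Y\le F(x,q,X+Y)-F(x,q,X)\le A|q|^\alpha\tr Y$ for $Y\ge0$,
where $0<a\le A$.
\item[(H3)] $|F(x,q,X)-F(y,q,X)|\le\tilde\omega(|x-y|)|q|^\alpha|X|$ for a modulus
$\tilde\omega$.
\item[(H4)] There is a modulus $\omega$ such that, for $x\ne y$,
$$F(x,\zeta(x-y),X)-F(y,\zeta(x-y),-Y)\le\omega(\zeta|x-y|^2)$$
whenever $\zeta>0$ and
\begin{equation}\label{mat}
-\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&Y\end{pmatrix}
\le4\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
\item[(H5)] If $\alpha\le0$, $h$ is H\"older continuous with exponent $1+\alpha$. If
$\alpha>0$, $(h(x)-h(y))\cdot(x-y)\le0$.
\end{itemize}

We write $G[u]=F(x,\nabla u,D^2u)+h\cdot\nabla u|\nabla u|^\alpha$,
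$\beta=\frac{2+\alpha}{1+\alpha}$ and $d(x)={\rm dist}(x,\partial\Omega)$. The Pucci
operators with constants $a,A$ are $\M^\pm$. We fix smooth domains
$H_j\Subset H_{j+1}$ with union $\Omega$. Functions that vanish on the boundary of
their domain are extended by zero.

\begin{defi}
A continuous function $u$ satisfies $G[u]\ge f(x,u)$ if
$G[\varphi](x)\ge f(x,u(x))$ whenever $\varphi\in C^2$ touches $u$ from above at $x$
with $\nabla\varphi(x)\ne0$, and $f(x,u)\le0$ in every ball where $u$ is constant.
Supersolutions are defined symmetrically.
\end{defi}

We say that the \emph{maximum principle} holds at $\lambda$ if $G_\lambda[w]\ge0$ in
$\Omega$ and $\limsup_{x\to\partial\Omega}w\le0$ imply $w\le0$.

We use the following facts from \cite{BD1,BD2}. They hold for any $V$, in particular
for $V=0$.

\begin{itemize}
\item[(K1)] (\cite[Theorem 2.7]{BD2}) Let $D$ be bounded and open, and let
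$u,v\in C(\overline D)$ with $v>0$ on $\overline D$. Suppose $G_\lambda[u]\ge g$ and
$G_\lambda[v]\le f$ in $D$, where $f\le g$ are continuous and $f<0$. If $u\le v$ on
$\partial D$, then $u\le v$ in $D$.
\item[(K2)] In a smooth bounded domain $H$, $\bar\lambda(H)$ is finite and has a
positive eigenfunction vanishing on $\partial H$. For $\lambda<\bar\lambda(H)$ and
$f\le0$ bounded and continuous, $G_\lambda[u]=f$ has a solution $u\ge0$ vanishing on
$\partial H$. If $V=0$, then $\bar\lambda(H)>0$.
\item[(K3)] If $v\ge0$ and $G_\lambda[v]\le0$ in a domain, then $v>0$ or $v\equiv0$.
\item[(K4)] The equation $G_\lambda[u]=f$ is stable under locally uniform convergence
of $u$, $f$ and $\lambda$.
\end{itemize}

Two conditions on the domain will appear:
\begin{itemize}
\item[(D$_0$)] $\limsup_{r\to0}r^{-N}|B_r(z)\setminus\overline\Omega|>0$ for each
$z\in\partial\Omega$.
\item[(D)] There is $\sigma>0$ such that $|B_r(z)\setminus\overline\Omega|\ge\sigma|B_r|$
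for all $z\in\partial\Omega$ and $r\le{\rm diam}\,\Omega$.
\end{itemize}
The uniform exterior cone condition implies (D), and (D) implies (D$_0$).

\section{Barriers in general domains}

\subsection{Local estimates}

Imbert and Silvestre \cite[Theorems 1.1, 1.3 and 5.1]{IS2} study continuous functions
$U\ge0$ on $\overline B_2$ that satisfy
\begin{equation}\label{large}
\M^-(D^2U)\le b|\nabla U|,\qquad \M^+(D^2U)\ge-b|\nabla U|
\end{equation}
only for test functions whose gradient has norm at least $\eps_0$. For a suitable
$\eps_0>0$, and with positive constants depending only on $N,a,A,b$, their results
give:
\begin{itemize}
\item if $U\le1$, then $\|U\|_{C^\nu(B_1)}\le C$;
\item if $\inf_{B_1}U\le1$, then $\sup_{B_1}U\le C$;
\item if $\inf_{B_1}U\le1$, the first inequality in (\ref{large}) alone implies
$|\{U>t\}\cap B_1|\le Ct^{-\eps_1}$ for all $t>0$.
\end{itemize}

\begin{lem}\label{local}
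Let $k>0$, and let $B_r\subset B_{2r}$ be concentric balls with
$r\le2\,{\rm diam}\,\Omega$.

(a) If $u\ge0$ is continuous on $\overline B_{2r}\subset\Omega$ and
$|G[u]|\le k^{1+\alpha}$, then
$$\sup_{B_r}u\le C\big(\inf_{B_r}u+kr^\beta\big),\qquad
r^\nu[u]_{C^\nu(B_r)}\le C\big(\sup_{B_{2r}}u+kr^\beta\big).$$

(b) Let $w\ge0$ be continuous on $\overline B_{2r}$, with $G[w]\ge-k^{1+\alpha}$ in
$\{w>0\}$ and $|\{w=0\}\cap B_r|\ge\sigma|B_r|$. Then, for some
$\kappa=\kappa(\sigma)<1$,
$$\sup_{B_r}w\le\kappa\sup_{B_{2r}}w+Ckr^\beta.$$
\end{lem}

\begin{proof}
Take the center at $0$. If $M\ge kr^\beta/\eps_0$, then $U(x)=u(rx)/M$ satisfies
$$|\nabla U|^\alpha\big(\M^-(D^2U)-r|h|_\infty|\nabla U|\big)\le\eps_0^{1+\alpha},$$
and the symmetric inequality with $\M^+$. Since $1+\alpha>0$, this gives
(\ref{large}) for gradients of norm at least $\eps_0$, with
$b=1+2|h|_\infty{\rm diam}\,\Omega$. Choosing $M=\inf_{B_r}u+kr^\beta/\eps_0$ or
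$M=\sup_{B_{2r}}u+kr^\beta/\eps_0$ proves (a).

For (b), let $S=\sup_{B_{2r}}w$, $M=S-\sup_{B_r}w+kr^\beta/\eps_0$ and
$U(x)=(S-w(rx))/M$. A function touching $w$ from above at a zero of $w$ has zero
gradient. So $U$ satisfies the first inequality in (\ref{large}) in all of $B_2$, and
$\inf_{B_1}U\le1$. Hence $\sigma|B_1|\le C(S/M)^{-\eps_1}$, that is
$S\le C_\sigma M$. This is (b) with $\kappa=1-1/C_\sigma$.
\end{proof}

Centering the balls at a maximum point and taking $|B_r|=2|\{w>0\}|$, we get:

\begin{cor}\label{small}
If $w\ge0$ is continuous with compact support in $\Omega$, and
$G[w]\ge-k^{1+\alpha}$ in $\{w>0\}$, then $\max w\le Ck|\{w>0\}|^{\beta/N}$.
\end{cor}

These statements apply in particular to $G=\M^+$, with $\alpha=0$ and $\beta=2$.

\subsection{Global barriers}

Let $u_j$ solve $G[u_j]=-1$ in $H_j$, with $u_j=0$ on $\partial H_j$.

\begin{prop}\label{uo}
In any bounded domain, $u_j$ increases to a bounded positive solution $u_o$ of
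$G[u_o]=-1$. Under (D$_0$), $u_o$ vanishes continuously on $\partial\Omega$. Under
(D), $u_o\le Cd^\gamma$ for some $\gamma>0$.
\end{prop}

\begin{proof}
The $u_j$ are positive and increasing by (K3) and (K1), bounded by Corollary
\ref{small}, and locally equicontinuous by Lemma \ref{local}(a). This proves the first
claim.

For $z\in\partial\Omega$, let $S(r)=\sup_{B_r(z)\cap\Omega}u_o$. Applying Lemma
\ref{local}(b) to $u_j$ and letting $j\to\infty$ gives
$S(r)\le\kappa S(2r)+Cr^\beta$. Under (D$_0$) this holds with a fixed $\kappa<1$ along
a sequence $r\to0$, so $S(0^+)=0$. Under (D) it holds uniformly in $z$ and $r$, and
iteration gives the last claim.
\end{proof}

We also need a strong barrier, in the sense of Ancona \cite{An}.

\begin{prop}\label{strong}
Assume (D). For every small $\gamma>0$ there is $\psi\in C^2(\Omega)$ such that
$\M^+(D^2\psi)=-d^{\gamma-2}$ and $0\le\psi\le C_\gamma d^\gamma$.
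\end{prop}

\begin{proof}
Let $\psi_j\ge0$ solve the equation in $H_j$ with zero boundary values. Let
$Q=\max\psi_j/d^\gamma$ be attained at $x$, and let $r=d(x)=|x-z|$ with
$z\in\partial\Omega$. Where $w=(\psi_j-Qr^\gamma/2)^+$ is positive, we have
$d^\gamma\ge r^\gamma/2$, and so $\M^+(D^2w)\ge-C_\gamma r^{\gamma-2}$. Lemma
\ref{local}(b) in $B_{2r}(z)$ gives
$$Q/2\le\kappa(2^\gamma-1/2)Q+C_\gamma.$$
For small $\gamma$ this bounds $Q$ independently of $j$. The interior Schauder
estimates for convex equations \cite{CC} allow us to pass to the limit.
\end{proof}

\section{Existence of eigenfunctions}

Note that $-|V|_\infty\le\tilde\lambda\le\bar\lambda\le\bar\lambda(H_j)<\infty$.

\begin{theo}\label{exist}
Assume (H1)--(H5), and let $\Omega$ be any bounded domain.
\begin{enumerate}
\item $\bar\lambda=\lim\bar\lambda(H_j)$.
\item For every $\lambda\in[\tilde\lambda,\bar\lambda]$ there is a locally H\"older
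continuous $\phi$ such that
$$G_\lambda[\phi]=0,\qquad 0<\phi\le Cu_o\quad\text{in }\Omega.$$
\item For $\lambda<\tilde\lambda$ the maximum principle holds. Moreover, for every
bounded continuous $f\le0$, the equation $G_\lambda[u]=f$ has a solution with
$0\le u\le Cu_o$.
\end{enumerate}
\end{theo}

\begin{proof}
We start with a compactness argument in the spirit of \cite{BNV}. Let $w_j\ge0$
satisfy $G_{\lambda_j}[w_j]=f_j$ in $H_j$, $w_j=0$ on $\partial H_j$ and $\max w_j=1$,
where $\lambda_j\to\lambda$ and $|f_j|_\infty\to0$. For large $j$ we have
$|G[w_j]|\le k^{1+\alpha}:=|V|_\infty+|\lambda|+1$. Then $w_j\le ku_o$ by (K1).
Corollary \ref{small}, applied to $(w_j-1/2)^+$, gives $|\{w_j>1/2\}|\ge c(k)>0$. By
Lemma \ref{local}(a), (K4) and Fatou's lemma, a subsequence converges locally
uniformly to a function $\phi$ with
\begin{equation}\label{lim}
G_\lambda[\phi]=0,\qquad0\le\phi\le\min(1,ku_o),\qquad|\{\phi\ge1/2\}|\ge c(k).
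\end{equation}
By (K3), $\phi>0$.

Apply this to the eigenfunctions of $H_j$. We obtain a positive solution at
$\lim\bar\lambda(H_j)\ge\bar\lambda$. This proves 1, and 2 for $\lambda=\bar\lambda$.

For $\tilde\lambda<\lambda<\bar\lambda$, let $U_j\ge0$ solve
\begin{equation}\label{Uj}
G_\lambda[U_j]=-1\ \text{ in }H_j,\qquad U_j=0\ \text{ on }\partial H_j.
\end{equation}
A bounded subsequence would produce a bounded $U\ge0$ with $G_\lambda[U]=-1$ in
$\Omega$. Then $G_\lambda[U+\eps]\le0$ for small $\eps>0$, which contradicts
$\lambda>\tilde\lambda$. So $\max U_j\to\infty$, and the compactness argument applies
to $U_j/\max U_j$. The bounds in (\ref{lim}) are uniform for $\lambda$ in a bounded
set, so we may also let $\lambda\downarrow\tilde\lambda$. This proves 2.

Let $\lambda<\tilde\lambda$. Choose $\lambda'>\lambda$ and $v\ge1$ with
$G_{\lambda'}[v]\le0$. Then $G_\lambda[tv]\le-(\lambda'-\lambda)t^{1+\alpha}$ for all
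$t>0$. If $w$ is as in the maximum principle, then $w\le tv$ on $\partial H_j$ for
large $j$, hence in $\Omega$ by (K1). Letting $t\to0$ gives $w\le0$.

Finally, let $z_j\ge0$ solve $G_\lambda[z_j]=f$ in $H_j$ with zero boundary values. By
(K1), $z_j\le tv$ for a fixed large $t$. If $\max z_j\to\infty$ along a subsequence,
then $z_j/\max z_j\to0$ pointwise, which contradicts (\ref{lim}). So $(z_j)$ is
bounded, $z_j\le Cu_o$ by (K1), and a subsequence converges to the required solution.
\end{proof}

\begin{cor}\label{interval}
Assume (D$_0$). The problem
$$G_\lambda[\phi]=0,\quad\phi>0\ \text{ in }\Omega,\qquad
\phi\in C(\overline\Omega),\quad\phi=0\ \text{ on }\partial\Omega$$
has a solution if and only if $\tilde\lambda\le\lambda\le\bar\lambda$. The maximum
principle holds if and only if $\lambda<\tilde\lambda$, and $\lambda_e=\tilde\lambda$.
\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{exist} and Proposition \ref{uo}, since
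an eigenfunction for $\tilde\lambda$ is a subsolution for every larger $\lambda$.

Clearly $\lambda_e\le\tilde\lambda$. Take smooth domains $\Omega_j\Supset\Omega$
shrinking to $\overline\Omega$, so that $\bar\lambda(\Omega_j)\to\lambda_e$. Let
$\phi_j$ be their eigenfunctions, with maximum $1$. For $z\in\partial\Omega$, the
argument of Proposition \ref{uo} applies to
$S(r)=\limsup_j\sup_{B_r(z)}\phi_j$ and gives $S(0^+)=0$. Hence a subsequence
converges uniformly on $\overline\Omega$ to a solution at $\lambda_e$, with maximum
$1$ and zero boundary values. So the maximum principle fails at $\lambda_e$, and
$\lambda_e\ge\tilde\lambda$.
\end{proof}

\begin{rema}
Under (D), the bound $\phi\le Cd^\gamma$ and Lemma \ref{local}(a) make $\phi$
H\"older continuous on $\overline\Omega$. Thus Theorem \ref{exist} contains
\cite[Theorem 4.1]{BD2}. It also shows that, under (D$_0$), $\bar\lambda$ and
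$\tilde\lambda$ do not change if the supersolutions are required to be continuous on
$\overline\Omega$, as they are in \cite{BD2}.
\end{rema}

\section{Maximum principle and equality of the eigenvalues}

\begin{theo}\label{equal}
Assume (H1)--(H5) and $F(x,q,X)=|q|^\alpha F_0(x,X)$. Then
$\tilde\lambda=\bar\lambda$ in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha\le0$ and $\Omega$ is any bounded domain;
\item[(ii)] $\alpha>0$ and $\Omega$ satisfies (D).
\end{itemize}
Hence the maximum principle and the existence result in part 3 of Theorem \ref{exist}
hold for all $\lambda<\bar\lambda$. Under the uniform exterior cone condition,
$\lambda_e=\tilde\lambda=\bar\lambda$ for every $\alpha>-1$.
\end{theo}

We first draw two consequences from (H4). Multiplying $X,Y,\zeta$ in (\ref{mat}) by
$1/(\zeta|x-y|^2)$ and using (H1), we find that (\ref{mat}) implies
\begin{equation}\label{H4}
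F_0(x,X)-F_0(y,-Y)\le\omega(1)\,\zeta|x-y|^{2+\alpha}.
\end{equation}
If $-I\le X\le I$ and $\zeta\ge2$, then (\ref{mat}) holds with $Y=-X-\zeta^{-1}I$.
Taking $\zeta=|x-y|^{-1-\alpha/2}$ for nearby points gives
$F_0(x,X)-F_0(y,X)\le C|x-y|^{1+\alpha/2}$. So \emph{when $\alpha>0$, (H4) forces
$F_0$ to be independent of $x$}.

In the next lemma the inequalities are meant in the usual viscosity sense, with all
test functions allowed.

\begin{lem}\label{diff}
Let $u,v$ be continuous, with $F_0(x,D^2u)\ge-K$ and
$F_0(x,D^2v)+c|\nabla v|^2\le K$. Suppose that $c>0$, or that $c=0$ and $\alpha>0$.
Then $\M^+(D^2(u-v))\ge-2K$.
\end{lem}

\begin{proof}
Let $u-v-\varphi$ have a strict local maximum at $x_0$. Then
$u(x)-v(y)-\varphi(x)-\frac j2|x-y|^2$ has local maxima $(x_j,y_j)\to(x_0,x_0)$, with
$j|x_j-y_j|^2\to0$. Put $q_j=j(x_j-y_j)$. By \cite[Theorem 3.2]{CIL} there are $X,Y$
satisfying (\ref{mat}) with $\zeta=3j$, such that
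$$F_0(x_j,X+D^2\varphi(x_j))\ge-K,\qquad F_0(y_j,-Y)+c|q_j|^2\le K.$$
By (H2) and (\ref{H4}),
$$\M^+(D^2\varphi(x_j))\ge-2K+c|q_j|^2-3\omega(1)|q_j||x_j-y_j|^{1+\alpha}.$$
In both cases the right hand side is at least $-2K-o(1)$.
\end{proof}

\subsection{Reduction to a boundary layer}

To prove Theorem \ref{equal}, suppose that
$\tilde\lambda<\lambda<\lambda'<\bar\lambda$. Let $\phi$ be the eigenfunction for
$\bar\lambda$ given by Theorem \ref{exist}. In case (i), let $u=U_j$ be given by
(\ref{Uj}). In case (ii), let $u$ be $j$ times an eigenfunction for $\lambda$ given by
Corollary \ref{interval}. In both cases $u\in C(\overline\Omega)$ vanishes on
$\partial\Omega$, and $G_\lambda[u]\ge-1$ in $\{u>0\}$. Along a subsequence
$u\to\infty$ pointwise in $\Omega$, so
$$k:=\max_\Omega\frac{u-1}{\phi}\longrightarrow\infty .$$

Fix $T>1$, independent of $j$, such that
$$(V+\lambda')(t-1)^{1+\alpha}\ge(V+\lambda)t^{1+\alpha}+1\quad\text{for }t\ge T.$$
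Then $G_{\lambda'}[u-1]\ge0$ in $\{u>T\}\Subset\Omega$, while
$G_{\lambda'}[\phi]=(\lambda'-\bar\lambda)\phi^{1+\alpha}<0$. By (K1), $k$ is attained
at a point where $u\le T$. At that point $k\phi\le T$.

Put $v=(1+\frac1{2T})k\phi$. Then $u-v\le1-\frac{k\phi}{2T}$, with equality at that
point. With $T_1=2T+1$, we obtain
\begin{equation}\label{layer}
\max(u-v)\ge\tfrac12,\qquad\text{and}\qquad
v<u\le T_1,\quad\phi\le2T/k\quad\text{in }D:=\{u>v\}.
\end{equation}
As $j\to\infty$, the set $D$ leaves every compact subset of $\Omega$. Hence $|D|\to0$
and $\sup_Dd\to0$. The constants below do not depend on $j$.

\subsection{The case $\alpha\le0$}

Here $D\Subset H_j$. Since $0\le-\alpha<1$, (\ref{layer}) and the equations give
\begin{equation}\label{unif}
F_0(x,D^2u)\ge-C_1(1+|\nabla u|),\qquad F_0(x,D^2v)\le C_1(1+|\nabla v|)\quad\text{in }D,
\end{equation}
for test functions with nonzero gradient.

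The restriction on the gradient can be dropped, as in \cite{IS1}. Suppose that
$u-\frac12Xx\cdot x$ has a strict local maximum at $0$ and that $F_0(0,X)<-C_1$. Then
$X$ has a negative eigenvalue, with unit eigenvector $e$. For small $t>0$, the function
$u-\frac12Xx\cdot x+t|x\cdot e|$ has a local maximum at a point $x_t\to0$. Choose the
sign of $e$ so that $x_t\cdot e\ge0$. Up to a constant, $\frac12Xx\cdot x-t\,x\cdot e$
touches $u$ from above at $x_t$, and its derivative along $e$ there is at most $-t$.
So $F_0(x_t,X)\ge-C_1-o(1)$, a contradiction. The argument for $v$ is symmetric.

Fix $\eta=1/(8T_1^2)$, and put $\hat u=u+\eta u^2$, $\hat v=v-\eta v^2$. By (H2), these
changes of unknown improve the inequalities (\ref{unif}) by the terms
$2a\eta|\nabla u|^2$ and $2a\eta|\nabla v|^2$, which absorb the linear ones. Thus, for
some constant $K$,
$$F_0(x,D^2\hat u)\ge-K,\qquad F_0(x,D^2\hat v)+a\eta|\nabla\hat v|^2\le K\quad\text{in }D.$$
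By Lemma \ref{diff}, $\M^+(D^2(\hat u-\hat v))\ge-2K$ in $D$. Also
$\hat u-\hat v\le1/4$ on $\partial D$. Corollary \ref{small} gives
$$\tfrac12\le\max_{\overline D}(\hat u-\hat v)\le\tfrac14+CK|D|^{2/N}.$$
This is false for large $j$, and (i) is proved.

\subsection{The case $\alpha>0$}

Now the equation gives no bound on $F_0(D^2u)$ where the gradient is small. We remove
those points by a convolution and control the error with the strong barrier.

Fix $\gamma\in(0,1)$ and $\psi$ as in Proposition \ref{strong}, with
$\gamma<(1-\gamma)\nu$. For large $j$ we have $\psi<1/2$ in $D$. So $u-v-\psi$ has a
positive maximum over $\overline\Omega$ at a point $x_0\in D$, and $d_0=d(x_0)\to0$.
Unless stated otherwise, balls are centered at $x_0$.

\emph{Step 1: $u,v\le C$ in $B_{d_0/4}$.} Both functions are positive in $\Omega$ and
satisfy $|G[w]|\le Cw^{1+\alpha}$. Let $s_i=(2/3)^id_0/4$, $t_0=0$,
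$t_{i+1}=t_i+s_i$ and $S_i=\max_{\overline B_{t_i}}u$. We have
$t_i+2s_i\le t_{i+3}\le3d_0/4$. Lemma \ref{local}(a), in the balls of radius $s_i$
centered in $\overline B_{t_i}$, gives
$$S_{i+1}\le C(S_i+d_0^\beta S_{i+3}),\qquad C\ge1.$$
Let $Q=\max_i(2C)^{-i}S_i$. For small $d_0$ it follows that
$(2C)^{-i-1}S_{i+1}\le\frac34Q$ for all $i\ge0$. So $Q=S_0\le T_1$ and
$S_1\le2CT_1$. The same proof applies to $v$.

\emph{Step 2: convolution.} Put $r=d_0/16$, $\hat u=u+ru^2$ and $\hat v=v-rv^2$. By
Step 1 and Lemma \ref{local}(a), the $C^\nu$ seminorms of $\hat u$ and $\hat v$ in
$B_{2r}$ are at most $Cr^{-\nu}$. Where $|\nabla u|\ge1$ we have
$F_0(D^2u)\ge-C|\nabla u|$, and symmetrically for $v$. Absorbing the linear term as
before, we get
\begin{equation}\label{big}
F_0(D^2\hat u)\ge-C/r,\qquad F_0(D^2\hat v)\le C/r\quad\text{in }B_{2r},
\end{equation}
for test functions whose gradient has norm at least $2$.

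Let $\tau=r^{\gamma-2}/(900NA)$. For $x\in\overline B_r$ define
$$u^\sharp(x)=\max_{|y|\le2/\tau}\Big(\hat u(x+y)-\frac\tau2|y|^2\Big),\qquad
v_\sharp(x)=\min_{|y|\le2/\tau}\Big(\hat v(x+y)+\frac\tau2|y|^2\Big).$$
Since $2/(\tau r)=Cr^{1-\gamma}$, these are well defined for small $r$, and
\begin{equation}\label{err}
|u^\sharp-u|+|v_\sharp-v|\le Cr+Cr^{(1-\gamma)\nu}=o(r^\gamma).
\end{equation}

Let $\varphi$ touch $u^\sharp$ from above at $x\in B_r$, and let $y$ realize the
maximum. For $x'$ near $x$ with $|x+y-x'|\le2/\tau$ we have
$$\varphi(x')\ge\hat u(x+y)-\tfrac\tau2|x+y-x'|^2,$$
with equality at $x'=x$. If $|y|<2/\tau$, this gives $D^2\varphi(x)\ge-\tau I$. If
$|y|=2/\tau$, the choice $x'=x+ty$, $t\downarrow0$, gives $|\nabla\varphi(x)|\ge2$.
In that case a translate of $\varphi$ touches $\hat u$ from above at $x+y$, and
(\ref{big}) applies. Since $C/r\le NA\tau$ for small $r$, in both cases
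$F_0(D^2\varphi(x))\ge-NA\tau$. In the same way $F_0(D^2v_\sharp)\le NA\tau$. By Lemma
\ref{diff},
$$\M^+(D^2(u^\sharp-v_\sharp))\ge-2NA\tau\quad\text{in }B_r.$$

\emph{Step 3: conclusion.} The number $\tau r^2$ is a fixed multiple of $r^\gamma$. By
(\ref{err}) and the choice of $x_0$, the maximum over $\overline B_r$ of
$u^\sharp-v_\sharp-\psi-\frac\tau2|x-x_0|^2$ is attained at an interior point. There
$d\le17r$, so
$$-2NA\tau\le\M^+(D^2\psi+\tau I)\le-(17r)^{\gamma-2}+NA\tau .$$
This says that $17^{\gamma-2}\le1/300$, which is false. Theorem \ref{equal} is proved.
\qed

\section{A domain with an interval of eigenvalues}

In this section $h=0$, $V=0$ and
$$G[u]=|\nabla u|^\alpha\Delta_p^Nu,\qquad\Delta_p^Nu=\tr\big(P(\nabla u)D^2u\big),
\qquad P(q)=I+(p-2)\frac{q\otimes q}{|q|^2}.$$
Conditions (H1)--(H5) hold, and $p=2$ gives $|\nabla u|^\alpha\Delta u$.

\begin{theo}\label{counter}
Let $N\ge2$, $1<p\le N$ and $\alpha>p-2$. There is a bounded domain $\Omega$ with
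$\bar\lambda\ge2$, and a function $w\in C(\overline\Omega)$, $w\ge0$, $w\not\equiv0$,
such that
$$G[w]+\tfrac32w^{1+\alpha}\ge0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.$$
In particular $\lambda_e\le\tilde\lambda\le\frac32<2\le\bar\lambda$.

If $p<N$, the domain satisfies (D$_0$). Every $\lambda\in[\frac32,2]$ then has a
positive eigenfunction that is continuous on $\overline\Omega$ and vanishes on
$\partial\Omega$.
\end{theo}

The domain is obtained by repeated perforation. Each ball is replaced by a fine
lattice of much smaller balls, whose size is the critical one in the homogenization
problem of Cioranescu and Murat \cite{CM}. A subsolution that vanishes near the limit
set is forced to be small in the whole perforated region. On the other hand, since
$\alpha>p-2$, the zero order term allows a subsolution to be constant outside small
wells around the balls, and to lose a fixed fraction of its value in each well. Such a
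subsolution tends to zero at the limit set at no cost.

We now define the scales. Put $s=1/(p-1)$ and $m=(N-1)s\ge1$. For radial functions,
\begin{equation}\label{rad}
\Delta_p^Nf=(p-1)r^{-m}(r^mf')'.
\end{equation}
Let $\Lambda\ge1$ and $\theta\in(0,1)$ be constants, to be fixed in Lemma
\ref{barrier}. For small $\rho>0$, define $\ell=\ell(\rho)$ and $\eps=\eps(\rho)$ by
$$g(r)=\rho^{-1-s}r^s,\quad g(\ell)^{1+\alpha}=\Lambda\ell,\qquad
E(r)=g(\ell)(\ell/r)^m,\quad\int_\eps^\ell E=\theta .$$
The hypothesis $\alpha>p-2$ means $s(1+\alpha)>1$. Therefore
\begin{equation}\label{gl}
g(r)^{1+\alpha}/r\ge\Lambda\quad\text{for }r\ge\ell .
\end{equation}
Also $(\ell/\rho)^{s(1+\alpha)-1}=\Lambda\rho^{2+\alpha}$, so $\ell/\rho\to0$ as
$\rho\to0$. Then $\ell E(\ell)=(\ell/\rho)^{1+s}\to0$, and hence $\eps/\ell\to0$. We set
$$Z(\rho)=\ell\Z^N\cap\overline B_{9\rho/2}.$$
The constants $c,C$ depend only on $N,p,\alpha$, and $o(1)$ refers to $\rho\to0$.

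\subsection{A barrier in a perforated ball}

\begin{lem}\label{barrier}
Let $v_0(x)=1+(|x|/\rho)^{1+s}$. There are $\theta$ and $\Lambda$ such that, for all
small $\rho$, there is $v\in C(\overline B_{4\rho})$ with the following properties.
\begin{itemize}
\item[(a)] $|v-v_0|\le1/4$.
\item[(b)] At each $x\in B_{4\rho}$ with ${\rm dist}(x,Z(\rho))>\eps$, the function $v$
is touched from above by some $\varphi\in C^2$ with $\nabla\varphi(x)\ne0$ and
$G[\varphi](x)+2\varphi(x)^{1+\alpha}<0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: correctors.} Let $L\ge K\ge1$ be large numbers. In Steps 1 and 2 the
constants $c,C$ do not depend on them. Let $Y=\{y\in Z(\rho):|y|\ge L\ell\}$. For
$y\in Y$ put
$$b_y=g(|y|)/|y|,\qquad r_y=\ell\,(L\ell/|y|)^{1/(N-1)}\le\ell .$$
Then
\begin{equation}\label{id}
b_y\ell^Nr_y^{1-N}=g(|y|)/L,\qquad E(r_y)=L^{-s}g(|y|).
\end{equation}
The norm given by $|\xi|_y^2=p\,P(y)^{-1}\xi\cdot\xi$ satisfies
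$|\xi|\le|\xi|_y\le c_p|\xi|$. Fix a smooth, nonincreasing, compactly supported
function $\zeta$ on $[0,\infty)$, with $\zeta\ge1$ and $\zeta'\le-1$ on
$[0,c_p\sqrt N]$. Define
$$\chi_y(x)=-b_y\ell^N\int_{\max(|x-y|_y,\,r_y)}^\infty
t^{1-N}\Big(1+\frac{r_y}t\Big)\zeta\Big(\frac t\ell\Big)\,dt .$$
This function is supported in $B_{C\ell}(y)$ and has Lipschitz constant at most
$Cg(|y|)/L$. For $r=|x-y|>r_y$ it is smooth, and
\begin{equation}\label{chi1}
|\nabla\chi_y|+r|D^2\chi_y|\le Cb_y\ell^Nr^{1-N}.
\end{equation}
In the same region, with $t=|x-y|_y$,
$$\tr(P(y)D^2\chi_y)=p\,b_y\ell^Nt^{1-N}\frac d{dt}
\Big[\Big(1+\frac{r_y}t\Big)\zeta\Big(\frac t\ell\Big)\Big]\le0,$$
and in particular
\begin{equation}\label{chi2}
\tr(P(y)D^2\chi_y)\le-c\,b_y\big(1+\ell^Nr_yr^{-N-1}\big)
\quad\text{if }r_y<r\le\sqrt N\ell .
\end{equation}
Put $v_1=v_0+K\sum_{y\in Y}\chi_y$. The supports have bounded overlap, so
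$|v_1-v_0|\le C\ell/\rho=o(1)$.

\emph{Step 2: away from the lattice.} Put $r_0=2L\ell$. Let $x\in B_{4\rho}$ satisfy
$|x-y|>r_y$ for all $y\in Y\cup\{0\}$. Now let $y$ be a lattice point nearest to $x$,
and let $r=|x-y|\le\sqrt N\ell$. For $L$ large, $y\in Y$.

Only boundedly many $y'\in Y$ have $x$ in the support of $\chi_{y'}$. They satisfy
$r\le|x-y'|\le C\ell$, and $|y'|$, $|y|$, $|x|$ are comparable. By (\ref{id}),
(\ref{chi1}) and the definition of $r_y$,
$$|\nabla v_1-\nabla v_0|(x)\le C\,\frac KL\,g(|y|)\,\frac{r_y}r,\qquad
\frac{|x-y'|}{|y|}\le\frac CL\Big(\frac{r_y}\ell\Big)^{N-1}\le\frac CL\,\frac{r_y}r .$$
Recall that $\nabla v_0(x)=(1+s)g(|x|)x/|x|$. If $K/L$ is small, it follows that
$|\nabla v_1(x)|$ is comparable to $g(|y|)$ and that
$$|P(\nabla v_1(x))-P(y')|\le C\,\frac KL\,\frac{r_y}r .$$
We use $|D^2v_0(x)|\le Cb_y$, the inequality (\ref{chi2}) for $y$, and
$\tr(P(y')D^2\chi_{y'})\le0$ for the other $y'$. This gives
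$$\Delta_p^Nv_1(x)\le Cb_y-cKb_y\big(1+\ell^Nr_yr^{-N-1}\big)
+C\frac{K^2}Lb_y\,\ell^Nr_yr^{-N-1}.$$
Fix first $K$, then $L$, so large that the right hand side is at most $-b_y$. By
(\ref{gl}),
\begin{equation}\label{v1}
G[v_1](x)\le-c\Lambda .
\end{equation}

\emph{Step 3: near the lattice.} The numbers $K$ and $L$ are now fixed. By (\ref{id})
there is $C_2\ge1$ such that, for each $y\in Y\cup\{0\}$, the Lipschitz constant of
$v_1$ in $\overline B_{3r_y}(y)$ is at most $C_2E(3r_y)$. For $y=0$, both quantities
are of order $g(\ell)$. Fix $\theta=1/(40C_2)$.

For $y\in Y$ we have $\int_{r_y}^\ell E\le\ell E(r_y)\le C\ell/\rho<\theta$, so
$\eps<r_y$. Also $\eps<r_0$. For $y\in Y\cup\{0\}$ and $|x-y|\le3r_y$, put
$$W_y(x)=v_1(y)+4C_2\int_{2r_y}^{\max(|x-y|,\,\eps)}E(t)\Big(2-\frac t{3r_y}\Big)dt .$$
By the choice of $C_2$,
\begin{equation}\label{cross}
W_y<v_1\ \text{ in }\overline B_{r_y}(y),\qquad W_y>v_1\ \text{ on }\partial B_{3r_y}(y).
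\end{equation}
For $\eps<r=|x-y|<3r_y$, the gradient of $W_y$ does not vanish. Since
$r_y\le2L\ell$, formula (\ref{rad}) gives
\begin{equation}\label{W}
G[W_y]\le-c\,E(r)^{1+\alpha}/r_y\le-c\Lambda .
\end{equation}
Moreover
$$W_y(x)\ge v_1(y)-8C_2\int_\eps^{4L\ell}E\ge v_0(x)-\tfrac15-o(1).$$

Let $v(x)$ be the minimum of $v_1(x)$ and of all the $W_y(x)$ that are defined at $x$.
It is continuous by (\ref{cross}), and it satisfies (a) for small $\rho$. Let $x$ be as
in (b). By (\ref{cross}), either $v(x)=v_1(x)$ and (\ref{v1}) applies, or
$v(x)=W_y(x)$ for some $y$ and (\ref{W}) applies. We take for $\varphi$ that function.
The constant $c$ does not depend on $\Lambda$, so (b) holds once
$c\Lambda>2(2+4^{1+s})^{1+\alpha}$.
\end{proof}

Given a continuous function $u\ge0$, we call the pair $(y,r)$ \emph{absorbing} if
$$\max_{\overline B_r(y)}u\le\frac12\max_{\overline B_{4r}(y)}u .$$

\begin{cor}\label{absorb}
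Let $\rho$ be small. Let $u\ge0$ be continuous in $\R^N$, with
$G[u]+2u^{1+\alpha}\ge0$ in $\{u>0\}$. If $(z+y,\eps)$ is absorbing for every
$y\in Z(\rho)$, then $(z,\rho)$ is absorbing.
\end{cor}

\begin{proof}
Take $z=0$. Let $k=\max_{\overline B_{4\rho}}u/v$ be attained at $x$. We may assume
$k>0$.

Suppose $|x|<4\rho-5\eps$. By (b) and the inequality for $u$, we must have
$|x-y|\le\eps$ for some $y\in Z(\rho)$. By (a), $v<2v(x)$ on
$\overline B_{4\eps}(y)$. Hence
$$u(x)\le\frac12\max_{\overline B_{4\eps}(y)}u<kv(x),$$
a contradiction. So $|x|\ge4\rho-5\eps$, and $v(x)\ge9/2$. On $\overline B_\rho$ we
get $u\le\frac94k\le\frac12u(x)$.
\end{proof}

\subsection{A subsolution with a small well}

\begin{lem}\label{well}
There are $\eta_0,\tau\in(0,1)$ such that, for all small $\rho$, there is a continuous
function $Q_\rho:\R^N\to[0,1]$ with the following properties.
\begin{itemize}
\item[(a)] $G[Q_\rho]+Q_\rho^{1+\alpha}\ge0$ in $\R^N$.
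\item[(b)] $Q_\rho=1$ outside $B_{\ell/3}$. On $\overline B_{5\eps}$ it is constant and
at most $1-\eta_0$.
\item[(c)] If $p<N$, then $Q_\rho=0$ on $\overline B_{\tau\eps}(7\eps e_1)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a smooth function $\xi:[0,\infty)\to[0,1]$ with $\xi=1$ on $[0,\frac14]$ and
$\{\xi>0\}=[0,\frac13)$. For $r=|x|\ge9\eps$ put
$$Q_\rho(x)=1-\delta\int_r^\infty E(t)\,\xi(t/\ell)^{1/(1+\alpha)}dt\ \ge1-\delta .$$
By (\ref{rad}), for $9\eps<r<\ell/3$,
$$G[Q_\rho]=\frac{p-1}{1+\alpha}\,(\delta E(r))^{1+\alpha}\,\frac{\xi'(r/\ell)}\ell
\ge-C\Lambda\delta^{1+\alpha}.$$
Fix $\delta\le1/2$ so that $C\Lambda\delta^{1+\alpha}\le2^{-1-\alpha}$. On $r=\ell/3$
the gradient exists and is zero. So (a) holds for $r>9\eps$.

Let $q_0$ be the value of $Q_\rho$ on $r=9\eps$. We have
$\int_{9\eps}^{9\ell}E=9^{1-m}\theta$ and $\int_{\ell/4}^{9\ell}E=o(1)$. Hence
$q_0\le1-\eta_0$, where $\eta_0=9^{-m}\theta\delta$.

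If $p=N$, put $Q_\rho=q_0$ in $B_{9\eps}$. No smooth function touches $Q_\rho$ from
above on $r=9\eps$, and the proof is complete.

Let $p<N$, so that $m>1$. Then $\eps E(\eps)=(m-1)\int_\eps^\infty E\ge(m-1)\theta$.
So the outer radial slope of $Q_\rho$ at $r=9\eps$ is at least $(m-1)\eta_0/\eps$.

For $\eta,\tau\in(0,1)$, let $\Phi_\tau\in C(\overline B_9)$ be equal to $1$ on
$\partial B_9$, to $1-\eta$ on $\overline B_5$ and to $0$ on
$\overline B_\tau(7e_1)$, and $p$-harmonic elsewhere. As $\tau\downarrow0$, these
functions increase. Points are removable for bounded $p$-harmonic functions when
$p\le N$ (see \cite{HKM}). So the limit is the radial $p$-harmonic function in
$B_9\setminus\overline B_5$ with boundary values $1-\eta$ and $1$, and the convergence
is locally uniform away from $7e_1$. For small $\tau$ we therefore have
$\Phi_\tau\ge1-\eta$ on $\partial B_6\cup\partial B_8$. By comparison,
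$$\Phi_\tau\ge1-\eta\ \text{ in }B_6,\qquad
\Phi_\tau\ge1-C\eta(9-|x|)\ \text{ for }8\le|x|\le9 .$$
Fix $\eta$ with $C\eta<(m-1)\eta_0$, and then fix such a $\tau$. Put
$Q_\rho(x)=q_0\Phi_\tau(x/\eps)$ in $B_{9\eps}$.

Where $\Phi_\tau$ is $p$-harmonic, $G[Q_\rho]=0$ in the viscosity sense \cite{JLM}. On
the two closed balls where it is constant, $Q_\rho$ has local minima, so upper test
functions have zero gradient. On $r=9\eps$ the outer slope exceeds the inner one, so
there is no upper test function. This proves (a).
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

\emph{Step 1: two radial functions.} Let $S$ be the even $C^1$ function on
$[-t_0,t_0]$ that decreases strictly from $S(0)=1$ to $S(t_0)=0$ and satisfies
$(p-1)|S'|^{2+\alpha}+S^{2+\alpha}=1$. Away from $0$ it solves
$(p-1)|S'|^\alpha S''=-S^{1+\alpha}$.

Fix $\kappa_1>1$ with $\kappa_1^{1+\alpha}<3/2$. Let $w_0=1$ in $B_R$, and
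$w_0=S(|x|-R)^{\kappa_1}$ for $R\le|x|\le R+t_0$. In the open annulus, with
$q=|S'|/S$,
$$\frac{G[w_0]}{w_0^{1+\alpha}}=\kappa_1^{1+\alpha}
\Big(-1+(p-1)(\kappa_1-1)q^{2+\alpha}-\frac{N-1}{|x|}\,q^{1+\alpha}\Big).$$
For $R$ large this is at least $-3/2$, whatever the value of $q\ge0$. Since
$\nabla w_0=0$ on $\partial B_R$, we get $G[w_0]+\frac32w_0^{1+\alpha}\ge0$ in
$B_{R+t_0}$.

Next fix $\kappa_2<2$ with $\kappa_2^{2+\alpha}>2$, and $\delta_0>0$ with
$\kappa_2(t_0/2+\delta_0)<t_0$. The function $\Psi=S(\kappa_2(|x|-R-t_0/2))$ is
bounded below, uniformly in $R$, by a positive constant on
$$\mathcal A=\{R-\delta_0<|x|<R+t_0\}.$$
It satisfies
$G[\Psi]+2\Psi^{1+\alpha}\le(2-\kappa_2^{2+\alpha})\Psi^{1+\alpha}+C/R$ there. We fix
$R$ so large that the inequality for $w_0$ holds and this last bound is negative.

\emph{Step 2: the domain.} Let $\rho_0$ be small, and put $\ell_k=\ell(\rho_k)$ and
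$\rho_{k+1}=\eps(\rho_k)$. Define the finite sets
$$Z_1=\ell_0\Z^N\cap B_{R-\ell_0},\qquad Z_{k+1}=Z_k+Z(\rho_k)\quad(k\ge1).$$
For each $k\ge0$, the balls $\overline B_{\ell_k/3}(y)$, $y\in Z_{k+1}$, are disjoint.
For $k=0$ they lie in $B_R$. For $k\ge1$ each of them lies in a ball
$B_{5\rho_k}(y')$ with $y'\in Z_k$. Put
$$\mathcal K=\bigcap_{k\ge1}\bigcup_{y\in Z_k}\overline B_{5\rho_k}(y),\qquad
\mathcal H=\bigcup_{k\ge1}\bigcup_{y\in Z_k}\overline B_{\tau\rho_k}(y+7\rho_ke_1),$$
except that $\mathcal H=\emptyset$ if $p=N$. Let
$$\Omega=B_{R+t_0}\setminus(\mathcal K\cup\mathcal H).$$
This is an increasing union of sets, each obtained from $B_{R+t_0}$ by removing
finitely many disjoint closed balls contained in it. So $\Omega$ is open and connected.

If $p<N$, then (D$_0$) holds. Indeed, for $z\in\mathcal K$ and every $k$, the ball
$B_{13\rho_k}(z)$ contains a ball of $\mathcal H$ of radius $\tau\rho_k$. Every other
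boundary point has an exterior ball.

\emph{Step 3: the subsolution.} Put
$$w(x)=w_0(x)\prod_{k\ge0}\ \prod_{y\in Z_{k+1}}Q_{\rho_k}(x-y).$$
On the balls $\overline B_{5\rho_n}(y)$, $y\in Z_n$, the product over $k<n$ is at most
$(1-\eta_0)^n$. Outside these balls the remaining factors equal $1$. So the product
converges uniformly, $w$ is continuous, and $w=0$ on $\mathcal K$. It also vanishes on
$\mathcal H$ and on $\partial B_{R+t_0}$, and $w=1$ on $\partial B_R$.

Each factor equals $1$ outside a closed ball near which $w_0$ and all factors with
smaller $k$ are constant. Hence, near any point of $\Omega$, $w$ is a constant multiple
of $w_0$ or of a single factor. By homogeneity, $G[w]+\frac32w^{1+\alpha}\ge0$ in
$\Omega$.

\emph{Step 4: $\bar\lambda\ge2$.} Suppose not. By Theorem \ref{exist},
$\bar\lambda(H)<2$ for some smooth domain $H\Subset\Omega$. Let $u$ be its
eigenfunction, with $\max u=1$. Then $G[u]+2u^{1+\alpha}\ge0$ in $\{u>0\}$.

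The function $u$ vanishes near $\mathcal K$, and $Z_k\subset\mathcal K$. So for large
$k$, all the pairs $(y,\rho_k)$, $y\in Z_k$, are absorbing. By Corollary \ref{absorb}
and downward induction, this holds for all $k\ge1$. One more application shows that
$(y,\rho_0)$ is absorbing for every $y\in\ell_0\Z^N$ with $|y|\le R-5\rho_0$.

Every point lies within $\rho_0$ of this lattice. Therefore
$$\max_{\overline B_{t-6\rho_0}}u\le\frac12\max_{\overline B_t}u
\quad\text{for }6\rho_0\le t\le R .$$
Iterating, we get $u\le\mu:=2^{1-\delta_0/(6\rho_0)}$ on $\overline B_{R-\delta_0}$.
By (K1) in $H\cap\mathcal A$, we have $u\le\mu\Psi/\inf_{\mathcal A}\Psi$ there. Thus
$$1=\max u\le\mu/\inf_{\mathcal A}\Psi .$$
This is false if $\rho_0$ was chosen small enough. So $\bar\lambda\ge2$.

The remaining assertions follow from Theorem \ref{exist} and Corollary
\ref{interval}. \qed

\begin{rema}
Take $p=2$. Theorem \ref{counter} shows that the range $\alpha\le0$ in Theorem
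\ref{equal}(i) is optimal for every $N\ge2$. For $N\ge3$, it also shows that (D) cannot
be replaced by (D$_0$) in Theorem \ref{equal}(ii).
\end{rema}

\end{document}
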